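\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\eps}{\epsilon}

\title{Three real quadrics and the complement of one smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lerario's bound $b(X)\leq n(n+1)$ for an arbitrary
intersection $X$ of three quadrics in $\RP^n$. It rests on Smith's inequality
for the complement of a smooth hypersurface in $\CP^1\times\CP^1\times\CP^n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the total Betti number\footnote{Cohomology and Betti
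numbers are taken over $\Z_2$ unless we say otherwise.} $b(X)$ of the common
zero set $X\subset\RP^n$ of three real quadratic forms. A smooth complete
intersection is dealt with by a familiar routine. One perturbs the equations
so that the complex locus is smooth, finds its Betti numbers from Lefschetz's
theorem and the adjunction formula, and applies Smith's inequality. For a
singular $X$ the first step fails, since a perturbation may destroy homology.

The general estimate of Oleinik, Petrovskii, Thom and Milnor allows
singularities, but it is exponential in $n$. Barvinok \cite{Ba} obtained the
bound $n^{O(k)}$ for $k$ quadrics, and this was refined in \cite{BaKe,BaRi}.
For three quadrics Lerario \cite{Le1} proved, with no regularity hypothesis,
that
$$b(X)\leq n(n+1).$$
His proof has four steps. The spectral sequence of Agrachev and Lerario
\cite{Ag1,Ag2,AgLe} bounds $b(X)$ in terms of the filtration of $S^2$ by the
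inertia index of the linear combinations of the three forms. A limit argument
and Hardt's theorem compare this filtration with a perturbed one.
Transversality to the strata of the set of degenerate forms shows that the
perturbed filtration is cut out by a smooth spectral curve. Finally, the ovals
of that curve are counted by perturbation, adjunction and Smith's inequality.
The later paper \cite{Le2} extends this approach to any number of quadrics.

We show that the first three steps can be omitted, because the routine of the
smooth case works once it is applied to the right space. Consider the Lagrange
function $f$ of the three forms on $S^2\times\RP^n$, and let $A$ be the
complement of a small positive level of $f$. Duality gives
$$2b(X)\leq b(A),$$
and the inequality is strict unless $b(X)=n+1$. The level is smooth however
singular $X$ may be, so its equation can be perturbed. This makes $A$ the real
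part of the complement $A_\C$ of a smooth complex hypersurface, and a direct
computation gives
$$b(A)\leq b(A_\C)\leq 2n(n+1)+2.$$
These two lines prove the theorem. The spectral sequence, the spectral curve
and the stratification of the degenerate forms play no part, and only textbook
results are quoted.

\section*{Acknowledgements}
Several ingredients are borrowed. The Lagrange function, and the homotopy
equivalence between $\{f>0\}$ and $\RP^n\setminus X$, come from Agrachev's
work \cite{Ag1,Ag2,Ag3}; see also \cite{DeItKh}. The shift by a small positive
definite form and the complexification of $S^2$ to a quadric surface both
occur in \cite{Le1}. Smith's inequality relative to a hypersurface was used by
Kharlamov for another purpose; his argument is reproduced in \cite{KhRa}.

\section{General setting}

Fix $n\geq1$ and any three real quadratic forms $q_0,q_1,q_2$ on $\R^{n+1}$.
Let $X\subset\RP^n$ be their common zero set and let $U=\RP^n\setminus X$. For
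$\omega\in S^2$ write $\omega q=\omega_0q_0+\omega_1q_1+\omega_2q_2$, and define
$$f:M=S^2\times\RP^n\to\R,\qquad f(\omega,[x])=\frac{(\omega q)(x)}{|x|^2}.$$
The critical values of $f$ form a semialgebraic subset of $\R$ of measure
zero, hence a finite set. Choose $\eps>0$ such that none of them lies in
$(0,2\eps)$, and put
$$A=M\setminus\{f=\eps\}.$$
To compare $A$ with $X$ we use duality in the following form.

\begin{lemma}\label{duality}
Let $K$ be a closed semialgebraic subset of a compact real algebraic manifold
$N$, and let $r$ be the rank of the restriction
$H^*(N)\to H^*(N\setminus K)$. Then
$$b(K)=b(N)+b(N\setminus K)-2r.$$
\end{lemma}
\begin{proof}
By Alexander--Pontryagin duality $b(K)=\dim H^*(N,N\setminus K)$. By the exact
sequence of the pair, this is the sum of the dimensions of the kernel and the
cokernel of the restriction.
\end{proof}

\begin{propo}[Doubling inequality]\label{double}
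We have $2b(X)\leq b(A)$. If equality holds, then $b(X)=n+1$.
\end{propo}
\begin{proof}
Let $P=\{f>0\}$. The projection $P\to U$ is a bundle of open hemispheres, and
contracting each hemisphere to its centre shows that it is a homotopy
equivalence. Since $M$ is compact, $f$ is a trivial fibration over $(0,2\eps)$.
Hence the inclusions $\{f>\eps\}\subset P$ and
$\{f<\eps\}\subset\{f\leq\eps\}$ are homotopy equivalences too.

Let $s$ be the rank of $H^*(\RP^n)\to H^*(U)$ and let $r$ be the rank of
$H^*(M)\to H^*(P)$. Lemma \ref{duality}, applied to $X\subset\RP^n$ and to
$\{f\leq\eps\}\subset M$, gives
\begin{equation}\label{eq:two}
b(X)=n+1+b(U)-2s,\qquad b(\{f<\eps\})=2(n+1)+b(U)-2r.
\end{equation}
Adding $b(\{f>\eps\})=b(U)$ to the second formula, we find
$$b(A)=2b(X)+2(2s-r).$$
Let $t\in H^1(\RP^n)$ and $u\in H^2(S^2)$ be the generators. The class $t^j$
vanishes on $U$ exactly when $j\geq s$. So the image of $H^*(M)$ in $H^*(P)$
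is spanned by the $2s$ classes $t^j$ and $ut^j$ with $0\leq j<s$. Thus
$r\leq2s$, which proves the inequality.

Suppose that $r=2s$, so that none of these classes vanishes on $P$. Take any
$\omega\in S^2$ and let $i$ be the number of positive eigenvalues of
$\omega q$. This form is positive on a linear $\RP^{i-1}$, which therefore
lies in $U$; hence $i\leq s$. It is nonpositive on a linear $\RP^{n-i}$. The
submanifold $\{\omega\}\times\RP^{n-i}$ then misses $P$, so its Poincar\'e
dual $ut^i$ vanishes on $P$; hence $i\geq s$. (Here $\RP^{-1}=\emptyset$.)

Thus $i=s$ for all $\omega$, and the sums $E_\omega$ of the positive
eigenspaces form a vector bundle $E$ of rank $s$ over $S^2$. Shrinking the
component of $x$ orthogonal to $E_\omega$ does not decrease $(\omega q)(x)$,
so $P$ deformation retracts onto the projectivization of $E$. The projective
bundle formula gives $b(U)=b(P)=2s$, and $b(X)=n+1$ by \eqref{eq:two}.
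\end{proof}

\section{Perturbation of the hypersurface}

Identify $S^2$, through $\omega\mapsto[\omega:1]$, with the real part of the
quadric surface
$$Q=\{\omega_0^2+\omega_1^2+\omega_2^2=\omega_3^2\}\subset\CP^3.$$
Then $M$ is the real part of $M_\C=Q\times\CP^n$. We embed $M_\C$ in a
projective space by the monomials $\omega_ix_jx_l$. Its hyperplane sections
are then given by the equations
\begin{equation}\label{eq:section}
\omega_0p_0(x)+\omega_1p_1(x)+\omega_2p_2(x)+\omega_3p_3(x)=0,
\end{equation}
where $p=(p_0,\dots,p_3)$ is a quadruple of complex quadratic forms.

Recall \emph{Smith's inequality}: the fixed set of a simplicial involution of
a finite-dimensional complex $Y$ has total Betti number at most $b(Y)$
\cite[Chapter III]{Br}. It applies in particular to complex conjugation on a
smooth variety defined over $\R$, whether or not the variety is compact.

\begin{lemma}\label{perturb}
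There is a smooth hyperplane section $W\subset M_\C$ whose complement
$A_\C=M_\C\setminus W$ satisfies $b(A)\leq b(A_\C)$.
\end{lemma}
\begin{proof}
By Bertini's theorem, \eqref{eq:section} cuts $M_\C$ transversally for all $p$
outside a proper algebraic subset. A nonzero complex polynomial cannot vanish
on a nonempty open set of real points. So we can choose such a $p$ real and
arbitrarily close to $(q_0,q_1,q_2,-\eps|x|^2)$; let $W$ be the corresponding
section. Its real part is the zero set of a function on $M$ which is
$C^1$-close to $f-\eps$. Since $M$ is compact and $\eps$ is a regular value of
$f$, an isotopy of $M$ carries this zero set to $\{f=\eps\}$. The real part of
$A_\C$ is therefore diffeomorphic to $A$, and Smith's inequality applies.
\end{proof}

\section{The Betti numbers of the complex complement}

Since $Q\simeq\CP^1\times\CP^1$, we have
$$H^*(M_\C;\Z)=\Z[\alpha,\beta,h]/(\alpha^2,\beta^2,h^{n+1}),$$
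where $\alpha,\beta,h$ are the hyperplane classes of the three factors. The
class of $W$ is $\lambda=\alpha+\beta+2h$. We compute the Euler characteristic
of $A_\C$ first.

\begin{lemma}\label{euler}
$\chi(A_\C)=2+2(-1)^nn^2$.
\end{lemma}
\begin{proof}
The total Chern class of $M_\C$ is $c=(1+2\alpha)(1+2\beta)(1+h)^{n+1}$, and
by adjunction $\chi(W)=\int_{M_\C}c\lambda/(1+\lambda)$. Hence
$$\chi(A_\C)=\chi(M_\C)-\chi(W)=\int_{M_\C}\frac{c}{1+\lambda}.$$
We expand
$$\frac1{1+\lambda}=\frac1{1+2h}-\frac{\alpha+\beta}{(1+2h)^2}
+\frac{2\alpha\beta}{(1+2h)^3}$$
and take the coefficient of $\alpha\beta h^n$ in the product with $c$. This
gives $\chi(A_\C)=4e_1-4e_2+2e_3$, where, substituting $h=z/(1-z)$,
$$e_m=\operatorname*{Res}_{h=0}\frac{(1+h)^{n+1}}{(1+2h)^m}\frac{dh}{h^{n+1}}
=\operatorname*{Res}_{z=0}\frac{(1-z)^{m-2}}{(1+z)^m}\frac{dz}{z^{n+1}}.$$
From the last expression we read off
$$e_1=\tfrac12\big(1+(-1)^n\big),\qquad e_2=(-1)^n(n+1),\qquad
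e_3=(-1)^n(n+1)^2,$$
and the formula follows.
\end{proof}

We also need \emph{Lefschetz's theorem} \cite[\S7]{Mi}: if $W$ is a smooth
hyperplane section of a complex projective manifold $Y$ of dimension $d$, then
$H^i(Y)\to H^i(W)$ is bijective for $i\leq d-2$, and $H^i(Y\setminus W)=0$ for
$i>d$. In our case $d=n+2$.

\begin{lemma}\label{count}
The number $b(A_\C)$ equals $2n(n+1)$ for even $n$, and $2n(n+1)+2$ for odd $n$.
\end{lemma}
\begin{proof}
Write $b_i=b_i(A_\C)$. As $b_i=0$ for $i>n+2$, we have
\begin{equation}\label{eq:sum}
b(A_\C)=(-1)^n\chi(A_\C)+2(b_{n+1}+b_{n-1}+b_{n-3}+\cdots).
\end{equation}
For $i\leq n+1$, Lefschetz's theorem lets us replace $H^{i-2}(W)$ and
$H^{i-1}(W)$ in the Gysin sequence of $W\subset M_\C$ by the corresponding
groups of $M_\C$. We obtain the exact sequence
$$H^{i-2}(M_\C)\xrightarrow{\ \lambda\ }H^i(M_\C)\to H^i(A_\C)\to
H^{i-1}(M_\C)\xrightarrow{\ \lambda\ }H^{i+1}(M_\C).$$
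Modulo $2$ we have $\lambda=\alpha+\beta$, and multiplication by this class
acts as follows:
$$h^j\mapsto(\alpha+\beta)h^j,\qquad \alpha h^j,\ \beta h^j\mapsto\alpha\beta h^j,
\qquad\alpha\beta h^j\mapsto0.$$
Its cokernel has the basis $h^j,\alpha h^j$ and its kernel has the basis
$(\alpha+\beta)h^j,\alpha\beta h^j$, where $0\leq j\leq n$. The cokernel gives
$b_i$ for even $i$ and the kernel gives $b_i$ for odd $i$. So
$b_0,\dots,b_{n+1}$ are the first $n+2$ terms of
$$1,\ 0,\ 2,\ 1,\ 2,\ 2,\ 2,\ 2,\ \dots$$
The sum in parentheses in \eqref{eq:sum} is therefore $n-1$ for even $n$ and
$n+2$ for odd $n$. By Lemma \ref{euler}, $b(A_\C)$ equals $(2n^2+2)+2(n-1)$ in
the first case and $(2n^2-2)+2(n+2)$ in the second.
\end{proof}

\section{The bound for three real quadrics}

It remains to combine the real inequality with the complex count.

\begin{teo}[Lerario]
For $n\geq1$, the common zero set $X\subset\RP^n$ of any three real quadratic
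forms satisfies
$$b(X)\leq n(n+1).$$
\end{teo}
\begin{proof}
This is clear if $b(X)=n+1$. Otherwise Proposition \ref{double} and Lemmas
\ref{perturb} and \ref{count} give
$$2b(X)<b(A)\leq b(A_\C)\leq2n(n+1)+2.$$
Since $b(X)$ is an integer, $b(X)\leq n(n+1)$.
\end{proof}

\begin{remark}
For even $n$ the same proof gives $b(X)\leq n(n+1)-1$. By universal
coefficients, both bounds also hold for the sum of the ranks of the integral
homology groups.
\end{remark}

\begin{remark}
Let $X$ be defined by a fixed number $k\geq3$ of quadratic forms. Replace
$S^2$ by $S^{k-1}$ and $Q$ by the corresponding quadric in $\CP^k$, with
hyperplane class $\eta$. The proof of $2b(X)\leq b(A)\leq b(A_\C)$ is
unchanged. Each Betti number of $M_\C$ is at most $b(Q)$, so Lefschetz's
theorem and the Gysin sequence give $b(A_\C)=|\chi(A_\C)|+O(n)$. As in Lemma
\ref{euler},
$$\chi(A_\C)=\sum_{j=0}^{k-1}(-1)^je_{j+1}\int_Qc(Q)\eta^j
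=\pm2e_k+O(n^{k-2}).$$
Estimating $e_k$ by means of the pole at $z=-1$, we get
$$b(X)\leq\frac{2^{k-2}}{(k-1)!}\,n^{k-1}+O(n^{k-2}).$$
The leading term is that of a smooth complex complete intersection of $k$
quadrics (cf.\ \cite{BaRi}). This is the upper bound conjectured in the
introduction to the arXiv version of \cite{Le2}.
\end{remark}

\end{document}
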